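\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sV}{\mathscr V}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
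\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\newcommand{\uHom}{\underline{\Hom}}

\title{Singularities of Hom schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over $\bZ_p$ which is not a torus. The generic fiber of the scheme of homomorphisms $G \to \GL_n$ is a disjoint union of $\GL_n$-orbits. We classify the singularities of the closures of these orbits as $n$ varies: a flat singularity over $\bZ_p$ occurs if and only if, \'etale-locally, its generic fiber is smooth with stably trivial tangent bundle. We also show that the Hom schemes themselves contain every singularity killed by a power of $p$, and every local complete intersection with smooth generic fiber. In particular, already for $\SL_2$, there is no bound on their $p$-power torsion or on the ramification needed to lift a representation to characteristic $0$.
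\end{abstract}

\maketitle

\section{Introduction}

\subsection{The closure of the generic fiber}

A representation of a reductive group in characteristic $0$ does not deform. Its reductions modulo $p$, on the other hand, can move in large families. Both facts are recorded by a single scheme. Fix a prime $p$, put $\cO = \bZ_p$, $K = \mathbf Q_p$ and $k = \mathbf F_p$, and let $G$ be a split reductive $\cO$-group scheme which is not a torus. By a theorem of Demazure \cite[XXIV, 7.2.3]{SGA3}, the functor
\[
\sH(G) = \bigsqcup_{n \geq 0} \uHom_{\cO\text{-gp}}(G, \GL_n)
\]
is a scheme, locally of finite type over $\cO$. Its components are affine \cite[2.2]{BCT}, \cite[1.3]{Cotner}. Cotner \cite{Cotner} describes the closed orbits in its fibers, and points out that little else is known about its geometry. This paper is about its singularities.

The generic fiber $\sH(G)_K$ is smooth, and it consists of one open orbit for each isomorphism class of representations of $G_K$. Let $\sH(G)^{\fl}$ be its schematic closure. Since characters are locally constant, $\sH(G)^{\fl}$ is the disjoint union of the closures of these orbits.

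By a \textit{singularity} we mean a pair $(X, x)$, where $X$ is an $\cO$-scheme locally of finite type and $x$ is a point of $X_k$. Following Vakil \cite{Vakil}, we consider the equivalence relation generated by smooth pointed morphisms, and we say that $(X, x)$ \textit{occurs on} $Y$ if it is equivalent to $(Y, y)$ for some $y$. A singularity which occurs on $\sH(G)^{\fl}$ is flat with smooth generic fiber. It turns out that there is exactly one further constraint. Call $(X, x)$ \textit{generically stably parallelizable} (gsp) if $x$ has an affine \'etale neighborhood $U$ such that $U_K$ is smooth and $\Omega^1_{U_K/K}$ is stably free.

\begin{theorem}\label{thm:intro-flat}
Let $(X, x)$ be a singularity with $X$ flat over $\cO$. Then $(X, x)$ occurs on $\sH(G)^{\fl}$ if and only if it is generically stably parallelizable.
\end{theorem}

The condition does not involve $G$, so the orbit closures for $\SL_2$ have the same singularities as those for any other group. It allows schemes which are neither normal nor Cohen--Macaulay (Example~\ref{ex:non-cm}), but it excludes a smoothing of the cone over a twisted cubic (Example~\ref{ex:cubic}).

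\subsection{Torsion and complete intersections}

The scheme $\sH(G)$ is not flat, and Theorem~\ref{thm:intro-flat} ignores its $p$-power torsion. Our second result concerns $\sH(G)$ itself.

\begin{theorem}\label{thm:intro-full}
Let $(X, x)$ be a singularity.
\begin{enumerate}
\item If $X$ is killed by a power of $p$, then $(X, x)$ occurs on $\sH(G)$.
\item If $X$ is a local complete intersection (lci), then $(X, x)$ occurs on $\sH(G)$ if and only if some neighborhood of $x$ has smooth generic fiber.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:precise} gives global forms of both theorems. Note that (1) is a statement about the whole $\cO$-scheme $\sH(G)$, and not only about its reduction modulo $p^N$. In particular, it controls lifting. Say that $\rho\colon G_k \to \GL_{n,k}$ \textit{lifts} to a complete noetherian local $\cO$-algebra $R$, with residue field $\kappa \supset k$, if $\rho_\kappa$ is the reduction of a homomorphism over $R$.

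\begin{cor}\label{cor:lifting}
\leavevmode
\begin{enumerate}
\item For each $N \geq 1$, there is a representation of $G_k$ which lifts to $R$ if and only if $p^N R = 0$.
\item For each finite totally ramified extension $E/K$, there is a representation of $G_k$ which lifts to the ring of integers of a finite extension $E'/K$ if and only if $E$ embeds in $E'$.
\end{enumerate}
\end{cor}

Part (2) holds even though every representation of $G$ in characteristic $0$ is defined over $\mathbf Q$. The closest earlier results known to us are the following.
\begin{enumerate}
\item The scheme $\uHom_{\bZ\text{-gp}}(\SL_2, \SL_2)$ is computed in \cite[XXIV, 7.4]{SGA3}. Each of its components is smooth over $\bZ$ or over a prime field. For a singular Hom scheme, see \cite[2.8]{BCT}.
\item Cotner \cite[4.6]{Cotner} gives non-reduced and non-lci Hom schemes with non-reductive source, and asks whether there are examples with connected reductive source. Taking $X$ to be a $k$-scheme in Theorem~\ref{thm:intro-full}(1) gives such examples for every $G$ and $p$.
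\item Vakil \cite{Vakil} shows that many moduli spaces contain all singularities of finite type over $\bZ$. His starting point is Mn\"ev's universality theorem \cite{Mnev}, in the scheme-theoretic form of \cite{Lafforgue} and \cite{Lee-Vakil}. No such statement can hold for $\sH(G)$, whose generic fiber is smooth.
\item Every complete noetherian local ring with finite residue field is the deformation ring of a representation of a profinite group \cite{Dorobisz}, \cite{EM}; see also \cite{BCdS}. There the group depends on the ring, whereas our $G$ is fixed.
\end{enumerate}

We do not classify the singularities of $\sH(G)$ which are neither lci nor killed by a power of $p$. For these, we determine only the possible flat closures; see Question~\ref{q:flat}.

\subsection{Outline of the proofs}

Frobenius twists are the usual source of interesting modules in characteristic $p$, but Frobenius does not lift modulo $p^2$. We instead work over $\cO$ throughout, and we replace an equation $f(x) = 0$ by the equation $f(x) = p^N y$ in a new variable $y$. We call the resulting schemes \textit{tubes}. Their generic fibers are affine spaces, which suits the smoothness of $\sH(G)_K$. The proof has four steps.
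\begin{enumerate}
\item Each singularity that we wish to realize occurs on a tube or on its flat closure (Section~\ref{ss:tubes}). This is a Newton approximation in the manner of Elkik \cite{Elkik}, and it is where stable freeness is used.
\item Von Staudt's constructions, as in the proof of Mn\"ev's theorem, reduce us to tubes of incidence equations between points and lines (Section~\ref{ss:incidence}).
\item If three $G$-lattices have no higher extensions among them, then the singularities of the scheme of monads $C^{-1} \to C^0 \to C^1$ occur on $\sH(G)$. Parabolic induction carries such triples from $\SL_2$ to $G$ (Section~\ref{s:monads}). Monads go back to Horrocks \cite{Horrocks}, and the second statement is a variant of Donkin's truncation to Levi subgroups \cite{Donkin}.
\item For $\SL_2$, we choose the triple so that the monad equation \textit{is} the tube of a given incidence relation (Section~\ref{s:sl2}).
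\end{enumerate}

Step (4) is the heart of the argument. We take $C^{-1}$ to be a sum of copies of one Weyl module $\Delta$, and $C^0$ and $C^1$ to be tilting modules. Apart from one summand, they are sums of modules $J$ with $\Hom_G(\Delta, J)$ of rank one. The maps between these modules act on the rank one spaces through ideals generated by products of binomial coefficients. By choosing base $p$ digits, we make each ideal equal to $\cO$ or to $p^N\cO$ according to any prescribed pattern. The remaining summand is a multiple of a very large Steinberg module. It makes the first map injective and the second surjective, while changing the equation only by multiples of $p^N$.

\subsection{Notation and conventions}

All schemes are locally of finite type over $\cO$, and $X^{\fl}$ is the schematic closure of $X_K$ in $X$. The letter $\kappa$ denotes a field containing $k$. If $X$ is affine, then $\cO[X]$ is its coordinate ring.

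A \textit{$G$-lattice} is a $G$-module which is finite free over $\cO$. We identify a finite free $\cO$-module with the corresponding affine space. Our conventions for representations are those of \cite{Jantzen}; in particular, the standard Borel subgroup has negative roots.

\section{Generalities}

This section involves no representation theory. In it we reduce the existence statements of the introduction to one family of schemes.

\subsection{Smooth equivalence}

\begin{definition}
We write $X \preceq Y$ if there are smooth morphisms $X \leftarrow Z \to Y$ such that $Z(\kappa) \to X(\kappa)$ is surjective for every field $\kappa \supset k$.
\end{definition}

It is enough for the two morphisms to be smooth at the points of $Z_k$, since we can then shrink $Z$. Taking fiber products shows that $\preceq$ is transitive. If $X \preceq Y$, then every singularity of $X$ occurs on $Y$. Moreover $X^{\fl} \preceq Y^{\fl}$, because schematic closure commutes with flat base change.

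\begin{lemma}\label{lem:gsp}
Let $\pi\colon Z \to X$ be smooth, and let $z \in Z_k$. Then $(Z, z)$ is gsp if and only if $(X, \pi(z))$ is gsp.
\end{lemma}

\begin{proof}
We can replace $X$ and $Z$ by \'etale neighborhoods, so assume that $Z$ is affine and $\Omega^1_{Z/X}$ is free. If $X_K$ is smooth, then $\Omega^1_{Z_K/K}$ is the direct sum of $\pi^*\Omega^1_{X_K/K}$ and a free module. This gives the ``if'' direction.

Conversely, assume that $Z_K$ is smooth and $\Omega^1_{Z_K/K}$ is stably free. After replacing $X$ by $\pi(Z)$, we see that $X_K$ is smooth and $\pi^*\Omega^1_{X_K/K}$ is stably free. By \cite[IV$_4$, 17.16.3]{EGA}, some affine \'etale neighborhood $U \to X$ of $\pi(z)$ factors through $Z$. By pullback, $\Omega^1_{U_K/K}$ is stably free.
\end{proof}

\subsection{Tubes}\label{ss:tubes}

Let $P = \cO[x_1, \dots, x_e]$. For $f = (f_1, \dots, f_c) \in P^c$ and $N \geq 1$, define the \textit{tube}
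\[
T_N(f) = \Spec P[y_1, \dots, y_c]/(f_1 - p^N y_1, \dots, f_c - p^N y_c).
\]
We regard $x$, $y$ and $f$ as column vectors, and write $\partial f$ for the $c \times e$ Jacobian matrix.

\begin{lemma}\label{lem:tube}
Let $X = \Spec P/(f)$, and suppose that $\partial f$ has rank $c$ at every point of $X_K$. Then $X \preceq T_N(f)$ for some $N$.
\end{lemma}

\begin{proof}
The matrix $\partial f$ has a right inverse on $X_K$. Hence there are $h \geq 0$ and an $e \times c$ matrix $\nu$ over $P$ with $(\partial f)\nu \equiv p^h \pmod{(f)}$. Choose $M > h$, put $N = M + h$, and let $u = (u_1, \dots, u_c)$ be new variables. Taylor expansion gives
\[
f(x + p^M \nu u) = (1 + p^M E)f(x) + p^N(u + p^{M-h}r)
\]
for a matrix $E$ and a vector $r$ over $P[u]$. The endomorphism
\[
(x, u) \mapsto (x + p^M \nu u,\ u + p^{M-h}r)
\]
of $\bA^{e+c}$ is the identity modulo $p$, so it is \'etale along the special fiber. It pulls $f - p^N y$ back to $(1 + p^M E)f$. Near the special fiber, the preimage of $T_N(f)$ is therefore $X \times \bA^c$. Thus $X \times \bA^c \to T_N(f)$ is \'etale along the special fiber.
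\end{proof}

\begin{lemma}\label{lem:flat-tube}
Let $X = \Spec A$ be flat over $\cO$. Suppose that $X_K$ is smooth and $\Omega^1_{X_K/K}$ is stably free. Then $X \preceq T_N(F)^{\fl}$ for some tuple of polynomials $F$ and some $N$.
\end{lemma}

\begin{proof}
Write $A = P/I$. The conormal sequence shows that $(I/I^2)[1/p]$ is stably free. After adding variables which map to $0$ in $A$, we can assume that it is free, with basis $f_1, \dots, f_c \in I$. Let $g_1, \dots, g_s$ generate $I$. For $h$ large, there is a matrix $\nu$ over $P$ with $(\partial f)\nu \equiv p^h \pmod I$, and there are relations
\begin{equation}\label{eq:conormal}
p^h g_i = \sum_j a_{ij} f_j + \sum_{l, m} b_{ilm}\, g_l g_m \qquad (a_{ij}, b_{ilm} \in P).
\end{equation}
Choose $M > h$, and put $N = M + h$ and $F = (f, p^h g)$. Then $T_N(F)^{\fl} = \Spec P'$, where $P' \subset P[1/p]$ is generated over $P$ by the elements $y_j = f_j/p^N$ and $z_i = g_i/p^M$.

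Let $B = A[u_1, \dots, u_c]$, and define $\varphi\colon P \to B$ by $x \mapsto x + p^M \nu u$. By Taylor expansion,
\[
\varphi(f) \in p^N(u + p^{M-h}B^c), \qquad \varphi(g_i) \in p^M B.
\]
Since $B$ is flat over $\cO$, the map $\varphi$ extends to $P'$, and $\varphi(y_j) \equiv u_j \pmod p$. Each $g_i$ lies in $pP'$, so we obtain homomorphisms
\[
(A/p)[y_1, \dots, y_c] \longrightarrow P'/p \xrightarrow{\ \varphi\ } (A/p)[u_1, \dots, u_c]
\]
whose composite is an isomorphism. Dividing (\ref{eq:conormal}) by $p^N$ gives $z_i \equiv \sum_j a_{ij} y_j \pmod{pP'}$. Hence the first homomorphism is surjective, and both are isomorphisms.

Thus $X \times \bA^c \to \Spec P'$ is an isomorphism on special fibers. Its source is $\cO$-flat, so by the fibral flatness criterion \cite[IV$_3$, 11.3.10]{EGA} it is flat, hence \'etale, along the special fiber.
\end{proof}

\subsection{Points and lines}\label{ss:incidence}

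A \textit{configuration} $\Gamma$ consists of finite sets $\sP$ and $\sL$, whose elements are called points and lines, together with a set of \textit{incident} pairs in $\sP \times \sL$. Let $I_N(\Gamma)$ be the scheme of column vectors $\pi_j \in \bA^3$ ($j \in \sP$), row vectors $\lambda_\ell \in \bA^3$ ($\ell \in \sL$), and scalars $y_{j\ell}$, one for each incident pair, such that
\[
\lambda_\ell \pi_j = p^N y_{j\ell} \qquad \text{for all incident pairs } (j, \ell).
\]
Nothing is imposed on the other pairs. The next result is a version of Mn\"ev's theorem for tubes.

\begin{prop}\label{prop:staudt}
For every $f$ and $N$, there is a configuration $\Gamma$ with $T_N(f) \preceq I_N(\Gamma)$.
\end{prop}

\begin{proof}
Changing $f_i$ modulo $p^N$ only translates $y_i$, so we can assume that the $f_i$ have non-negative integer coefficients.

We build $\Gamma$ one vertex at a time. At each stage we keep an affine open $U \subset I_N(\Gamma)$, a matrix $\gamma \in \GL_3(\cO[U])$, and functions $x_1, \dots, x_{e'}$ on $U$ such that $U \to \bA^{e'}$ is smooth and surjective on $\kappa$-points. We use $\gamma$ to fix coordinates, so that $\pi_j$ and $\lambda_\ell$ stand for $\gamma\pi_j$ and $\lambda_\ell\gamma^{-1}$. Each vertex will have a \textit{position} $v \in \bZ[x_1, \dots, x_{e'}]^3$. This means that its vector is congruent modulo $p^N$ to $\varepsilon v$ for some $\varepsilon \in \cO[U]^\times$.

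Start with four points and no lines, and let $U$ be the locus where any three of the four vectors are independent. Choose $\gamma$ so that the positions are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. We use two operations.

\textit{Joins and meets.} Suppose that two points have positions $v$ and $v'$, and that some coordinate of the cross product $v \times v'$ is $\pm 1$. Add a new line incident to these two points. The new variables $(\lambda, y, y')$ satisfy two linear equations, which are independent on every fiber over $U$. So they form a vector bundle over $U$. Let the new $U$ be the locus where the corresponding coordinate of $\lambda$ is invertible. It is smooth over the old $U$ and surjective on $\kappa$-points, and the new line has position $v \times v'$. Dually, we can add the meet of two lines.

\textit{Variables.} Form the diagonal, the join of $(1,0,0)$ and $(1,1,1)$. It has position $(0,-1,1)$, and we invert the last coordinate of its vector. Now add a point $\pi = (\pi^0, \pi^1, \pi^2)$ incident only to the diagonal. The new equation determines $\pi^2$ in terms of $\pi^0$, $\pi^1$ and $y$. Invert $\pi^0$ and put $x_{e'+1} = \pi^1/\pi^0$. The new point has position $(1, x_{e'+1}, x_{e'+1})$. We do this $e$ times.

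From now on, write $(a, b)$ for the position $(1, a, b)$. Call $a \in \bZ[x]$ \textit{available} if joins and meets can produce a point at $(a, a)$. Thus $0, 1, x_1, \dots, x_e$ are available. Joining with $(0,0,1)$ or $(0,1,0)$ produces vertical or horizontal lines, so we can produce $(a, b)$ whenever $a$ and $b$ are available.

Suppose that $m$, $a$ and $b$ are available. The join of $(0,0)$ and $(1,m)$ meets the line at infinity in $(0,1,m)$. The join of this point with $(0,b)$ meets the vertical line through $(a,a)$ in $(a, ma+b)$. The horizontal line through the last point meets the diagonal in $(ma+b, ma+b)$. Every cross product used here has a coordinate $\pm 1$. Hence $ma+b$ is available, and by induction so is each $f_i$.

Finally, produce a new point at $(f_i, f_i)$ for each $i$, and a new line at the position $(0,0,1)$ of the horizontal axis. Then declare this line incident to these $c$ points. The resulting equations on $U \times \bA^c$ have the form
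\[
\varepsilon_i f_i(x) + p^N g_i = p^N y_i, \qquad \varepsilon_i \in \cO[U]^\times,\ g_i \in \cO[U].
\]
In the coordinates $(y_i - g_i)/\varepsilon_i$, they define $U \times_{\bA^e} T_N(f)$. This scheme is open in $I_N(\Gamma)$, and it is smooth over $T_N(f)$ and surjective on $\kappa$-points.
\end{proof}

\section{Monads}\label{s:monads}

In this section we describe a supply of smooth charts for $\sH(G)$, and we show that the charts for $\SL_2$ give charts for every $G$.

\subsection{Deforming the homology}

Call a triple $C = (C^{-1}, C^0, C^1)$ of $G$-lattices \textit{admissible} if
\[
\Ext^i_{G_k}(C^a_k, C^b_k) = 0 \qquad \text{for all } a, b \text{ and all } i > 0.
\]
In this case $\Ext^1_G(C^a, C^b)$ is finitely generated \cite[II.B.5]{Jantzen} and zero modulo $p$, so it is zero. By universal coefficients \cite[I.4.18]{Jantzen}, the formation of $\Hom_G(C^a, C^b)$ then commutes with all base change.

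Let $\Mon(C)$ be the scheme of pairs
\[
(\alpha, \beta) \in \Hom_G(C^{-1}, C^0) \times \Hom_G(C^0, C^1)
\]
such that $\beta\alpha = 0$, the map $\alpha$ is injective on every fiber, and $\beta$ is surjective. The homology $\ker\beta/\im\alpha$ is a vector bundle on $\Mon(C)$ with a $G$-action, and its formation commutes with base change.

\begin{prop}\label{prop:monad}
If $C$ is admissible, then $\Mon(C) \preceq \sH(G)$.
\end{prop}

\begin{proof}
Let $Z \to \Mon(C)$ be the frame bundle of the homology. We show that the natural map $Z \to \sH(G)$ is smooth along $Z_k$, using the infinitesimal criterion \cite[IV$_4$, 17.14.2]{EGA}. Let $R' \to R$ be a surjection of artin local $\cO$-algebras with residue field $\kappa$, whose kernel is killed by the maximal ideal. Let $(\alpha, \beta) \in \Mon(C)(R)$ have homology $M$, and let $M'$ be a $G$-module which is free over $R'$ and lifts $M$. We must lift $(\alpha, \beta)$ to a monad with homology $M'$, compatibly with the identification over $R$.

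If $X'$ and $Y'$ are $G$-modules which are finite free over $R'$, then the long exact sequence of cohomology shows that
\begin{equation}\label{eq:lift}
\rH^i(G, X'^* \otimes Y') \to \rH^i(G, X_R'^* \otimes Y'_R) \text{ is surjective if } \Ext^{i+1}_{G_\kappa}(X'_\kappa, Y'_\kappa) = 0.
\end{equation}
Put $E = \ker\beta$, and consider the two extensions
\[
0 \to C^{-1}_R \to E \to M \to 0, \qquad 0 \to E \to C^0_R \to C^1_R \to 0.
\]
Over $\kappa$, the second sequence and admissibility give
\[
\Ext^2(E_\kappa, C^{-1}_\kappa) = 0, \qquad \Ext^2(C^1_\kappa, E_\kappa) = 0.
\]
The first sequence then gives $\Ext^2(M_\kappa, C^{-1}_\kappa) = 0$. Applying (\ref{eq:lift}) twice with $i = 1$, we lift the two extensions in turn to
\[
0 \to C^{-1}_{R'} \to E' \to M' \to 0, \qquad 0 \to E' \to F' \to C^1_{R'} \to 0.
\]
By (\ref{eq:lift}) with $i = 0$, the isomorphism $C^0_R \to F'_R$ lifts to a $G$-map $C^0_{R'} \to F'$. This is an isomorphism by Nakayama's lemma, and it gives the required monad.
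\end{proof}

\subsection{Passage to larger groups}

\begin{prop}\label{prop:levi}
Let $C$ be an admissible triple of $\SL_2$-lattices whose weights are all even. Then there is an admissible triple $C'$ of $G$-lattices with $\Mon(C) \preceq \Mon(C')$.
\end{prop}

\begin{proof}
Let $P = L \ltimes U$ be a standard parabolic subgroup of $G$ such that $L$ has semisimple rank one. The $C^a$ are modules for $\PGL_2 = L/Z(L)$, and hence for $L$ and $P$. The kernels of $\SL_2 \to \PGL_2$ and $L \to \PGL_2$ are diagonalizable, so the $\Ext$ groups between the $C^a$ are the same for $\SL_2$ and for $L$. This finishes the proof if $L = G$, so assume $L \neq G$.

For a $P$-module $M$, let $\sV(M)$ be the associated sheaf on $G/P$, so that $\mathrm R^i\ind_P^G M = \rH^i(G/P, \sV(M))$. Let $\chi$ be a character of $L$ with $\sV(\chi)$ ample. Replace $\chi$ by a power so that, for every composition factor $S$ of every $C^a_k$, the sheaf $\sV(S \otimes \chi)$ is globally generated and has no higher cohomology. As these $S$ are absolutely simple, the same holds for every subquotient of every $C^a_\kappa$. Hence
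\[
\Phi(M) = \ind_P^G(M \otimes \chi)
\]
is exact on such subquotients. By cohomology and base change, $C'^a = \Phi(C^a)$ is a $G$-lattice whose formation commutes with base change, and the evaluation map $C'^a \to C^a \otimes \chi$ is surjective.

We claim that, over $\cO$ and over $k$,
\begin{equation}\label{eq:ff}
\Ext^i_G(C'^a, C'^b) = \Ext^i_L(C^a, C^b) \qquad \text{for all } i,
\end{equation}
where for $i = 0$ the identification is given by $\Phi$. By Frobenius reciprocity and the vanishing of higher induction \cite[I.4.5]{Jantzen}, the left side is $\rH^i(P, Y)$, where $Y = (C'^a)^* \otimes C^b \otimes \chi$.

Choose a central cocharacter $\sigma$ of $L$ which is positive on the positive roots outside $L$. Let $U^+$ be the unipotent radical opposite to $U$. Restriction of functions to $U^+$ embeds $C'^a$ in $\cO[U^+] \otimes C^a \otimes \chi$. So the kernel of the evaluation map has $\sigma$-weights less than $\langle \chi, \sigma \rangle$. It follows that $Y$ has non-negative $\sigma$-weights, and that its weight $0$ part is $Y_0 = (C^a)^* \otimes C^b$.

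The augmentation ideal of $\cO[U]$ has positive $\sigma$-weights. The normalized Hochschild complex therefore shows that the weight $0$ part of $\rH^j(U, Y)$ is $Y_0$ for $j = 0$, and vanishes for $j > 0$. Only this part contributes to the Hochschild--Serre spectral sequence, so $\rH^i(P, Y) = \rH^i(L, Y_0)$. This proves (\ref{eq:ff}).

Thus $C'$ is admissible, and $\Phi$ identifies the schemes of pairs $(\alpha, \beta)$ with $\beta\alpha = 0$ for $C$ and for $C'$. Both $\Mon(C)$ and $\Mon(C')$ are open in this scheme. By exactness of $\Phi$, the second contains the special fiber of the first.
\end{proof}

\section{Results for \texorpdfstring{$\SL_2$}{SL2}}\label{s:sl2}

In this section $G = \SL_2$, and our aim is to realize $I_N(\Gamma)$ by monads. Let $V$ be the standard representation, with basis $e_1, e_2$. Put $\nabla(s) = \mathrm{Sym}^s V$, and let $\Delta(s) \cong \nabla(s)^*$ be the $s$th divided power of $V$. We write $X_\mu$ for the weight $\mu$ part of $X$.

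\subsection{Polynomials in matrix entries}

Let $J(s, t)$ be the module of polynomials over $\cO$ in the entries of a $2 \times 2$ matrix $g = (g_{ab})$ which are homogeneous of degree $s$ in the first row and of degree $t$ in the second. The group $G$ acts by right translation, and $J(s, t) \cong \nabla(s) \otimes \nabla(t)$. Let $\epsilon\colon J(s, t) \to \cO$ be evaluation at the identity matrix. It vanishes on all weights other than $s - t$.

A homogeneous polynomial over $k$ which vanishes on $\SL_2$ is zero, as one sees by scaling. So restriction embeds $J(s, t)$ in $\cO[G]$ with torsion-free cokernel.

\begin{lemma}\label{lem:represent}
Let $X$ be a $G$-lattice whose weights are at most $s + t$. Then $\varphi \mapsto \epsilon\varphi$ is a bijection
\[
\Hom_G(X, J(s, t)) \to \Hom_{\cO}(X_{s-t}, \cO).
\]
\end{lemma}

\begin{proof}
The formula
\begin{equation}\label{eq:coefficient}
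\varphi(v)(g) = \epsilon\varphi(gv)
\end{equation}
shows that the map is injective. By Clebsch--Gordan, $J(s, t)_K$ contains exactly once each irreducible representation of highest weight at most $s + t$ which has $s - t$ as a weight, and it contains no others. So both sides have the same rank, and the map is bijective over $K$. If $\varphi$ is defined over $K$ and $\epsilon\varphi$ is integral, then (\ref{eq:coefficient}) shows that $\varphi(X) \subset \cO[G] \cap J(s, t)_K = J(s, t)$.
\end{proof}

Fix $d \geq 0$ and put $\Delta = \Delta(d)$. It has a basis $v_i = e_1^{(d-i)}e_2^{(i)}$, $0 \leq i \leq d$, where $v_i$ has weight $d - 2i$. For $0 \leq i \leq d/2$ and a power $q > d$ of $p$, put
\[
J_i^q = J(q - 1,\ q - 1 - d + 2i).
\]
By Lemma~\ref{lem:represent}, the module $\Hom_G(\Delta, J_i^q)$ is free of rank one. It is generated by the map $\varphi_i$ with $\epsilon\varphi_i = v_i^*$, namely
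\[
\varphi_i(v) = \det(g)^{q-1-d+i} \cdot v_i^*(gv).
\]

\begin{lemma}\label{lem:composition}
Let $0 \leq i, j \leq d/2$. For $\psi \in \Hom_G(J_i^q, J_j^{pq})$, define $c(\psi) \in \cO$ by $\psi\varphi_i = c(\psi)\varphi_j$. The image of $c$ is the ideal
\[
\mathfrak a(i, j) = \left( \binom{i}{s}\binom{d-i}{j-s} : 0 \leq s \leq j \right) \subset \cO.
\]
\end{lemma}

\begin{proof}
We have $c(\psi) = \epsilon\psi(\varphi_i(v_j))$. The weights of $J_i^q$ are at most $2q - 2$, which is at most the total degree of $J_j^{pq}$. So by Lemma~\ref{lem:represent}, the functional $\epsilon\psi$ is arbitrary on the weight $d - 2j$ part of $J_i^q$. The image of $c$ is thus generated by the coefficients of the polynomial $\varphi_i(v_j)$. By Gauss's lemma, we can ignore the power of $\det(g)$. Expanding $gv_j = (ge_1)^{(d-j)}(ge_2)^{(j)}$ gives
\[
v_i^*(gv_j) = \sum_s \binom{i}{s}\binom{d-i}{j-s}\, g_{11}^{\,d-i-j+s}\, g_{12}^{\,j-s}\, g_{21}^{\,i-s}\, g_{22}^{\,s}. \qedhere
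\]
\end{proof}

The next lemma says that these ideals can follow any pattern. Fix $N, m \geq 1$, and for $1 \leq l \leq m$ and $S \subset \{1, \dots, m\}$ put
\begin{equation}\label{eq:digits}
w_l = p^{(N+1)(l-1)}, \qquad d = p^N(w_1 + \cdots + w_m), \qquad i(S) = \sum_{l \in S} w_l.
\end{equation}
Note that $i(S) \leq d/2$, and that $d$ is even if $m$ is even.

\begin{lemma}\label{lem:digits}
The ideal $\mathfrak a(i(S), w_l)$ is $\cO$ if $l \in S$, and it is $p^N\cO$ if $l \notin S$.
\end{lemma}

\begin{proof}
Put $i = i(S)$ and $w = w_l$. If $l \in S$, then the generator with $s = w$ is $\binom{i}{w}$, which is a unit by Lucas's theorem.

Suppose that $l \notin S$. Separating the terms of (\ref{eq:digits}) with index less than $l$ from the others, we can write
\[
i = i' + p^N w a, \qquad d - i = i'' + p^N w b,
\]
with non-negative integers satisfying $i' + i'' = p^N(w_1 + \cdots + w_{l-1}) < w$ and $b \equiv 1 \pmod p$. The generators of $\mathfrak a(i, w)$ are the coefficients of the degree $w$ part of $(1+y)^i(1+z)^{d-i}$. Now $p^N$ divides $\binom{p^N w}{s}$ for $1 \leq s \leq w$. So modulo $p^N$ and terms of degree greater than $w$, this product equals $(1+y)^{i'}(1+z)^{i''}$. The latter has degree less than $w$, and therefore $\mathfrak a(i, w) \subset p^N\cO$.

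Finally, subtracting $w$ from $d - i$ in base $p$ takes exactly $N$ borrows. By Kummer's theorem, the generator $\binom{d-i}{w}$ has valuation $N$.
\end{proof}

\subsection{Steinberg modules}

For a power $q$ of $p$, put $\St_q = \nabla(q-1)$. This lattice is self-dual, because all $\binom{q-1}{i}$ are units.

Recall that a $G_k$-module has a \textit{good filtration} if it is filtered by modules $\nabla(s)_k$, and that it is \textit{tilting} if both it and its dual have good filtrations. Modules with good filtrations have no higher cohomology, and they are stable under direct summands and tensor products \cite[II.4.13, II.4.16, II.4.21]{Jantzen}. We use the same terms for a lattice when they apply to its reduction modulo $p$.

\begin{lemma}\label{lem:tilting}
Let $X, X_1, \dots, X_r$ be $G$-lattices.
\begin{enumerate}
\item If the weights of $X$ lie in $[-s, s]$, then $\nabla(s) \otimes X$ has a good filtration.
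\item If the weights of each $X_i$ lie in $[-(q-1), q-1]$, then $\St_q \otimes X_1 \otimes \cdots \otimes X_r$ is tilting.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over $k$. By the tensor identity, $\nabla(s) \otimes X$ is induced from a module for the Borel subgroup whose weights are all non-negative. Filtering this module by characters and applying Kempf's vanishing theorem proves (1).

For (2), each $\St_q \otimes X_i$ is tilting, by (1) and self-duality. Any module $S$ is a direct summand of $S \otimes S^* \otimes S$, so $\St_q$ is a direct summand of $\St_q^{\otimes(2r+1)}$. Hence the module in (2) is a direct summand of a tensor product of tilting modules.
\end{proof}

The following lemma says that a map which factors through a large Steinberg module is $p$-adically small. The idea of measuring morphisms by the divisibility of their traces also appears in \cite{HW}.

\begin{lemma}\label{lem:small}
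Let $X$ and $X'$ be $G$-lattices, and let $N \geq 1$. If $Q$ is a sufficiently large power of $p$, then for every $G$-lattice $Y$, every composite of $G$-maps $X \to \St_Q \otimes Y \to X'$ lies in $p^N\Hom_G(X, X')$.
\end{lemma}

\begin{proof}
Put $S = \St_Q$ and $Z = X \otimes X'^*$. By adjunction, the map $S \otimes Y \to X'$ factors through the contraction $S \otimes S^* \otimes X' \to X'$. So the composite, regarded as an invariant element of $Z^*$, has the form
\[
Z \xrightarrow{\ \theta\ } S \otimes S^* \xrightarrow{\ \ev\ } \cO
\]
for a $G$-map $\theta$. Identify $S \otimes S^*$ with $J(Q-1, Q-1) \subset \cO[G]$. Its invariants have rank one. They are generated by $\mathrm{id}_S$, and also by the constant function $1$. Let $\int\colon K[G] \to K$ be the equivariant projection onto the constants. The invariant functionals on $(S \otimes S^*)_K$ form a line, and $\ev(\mathrm{id}_S) = Q$. Hence $\ev$ is a unit multiple of $Q\int$.

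By (\ref{eq:coefficient}), the image of $\theta$ lies in the $\cO$-span of the matrix coefficients of $Z$. This span is finitely generated and independent of $Q$ and $Y$, so $\int$ maps it into $p^{-h}\cO$ for some fixed $h$. If $Q \geq p^{N+h}$, then $\ev \circ \theta \in p^N Z^*$. Dividing by $p^N$ preserves invariance.
\end{proof}

\subsection{The incidence equations}

\begin{theorem}\label{thm:incidence}
For every configuration $\Gamma$ and every $N \geq 1$, there is an admissible triple $C$ of $\SL_2$-lattices with even weights such that $I_N(\Gamma) \preceq \Mon(C)$.
\end{theorem}

\begin{proof}
Adding an isolated vertex multiplies $I_N(\Gamma)$ by $\bA^3$. So we can assume that $\sL$ is non-empty and that $\sP = \{1, \dots, m\}$ with $m$ even and positive. Use the notation (\ref{eq:digits}), and fix a power $q > d$ of $p$. For a line $\ell$, let $S(\ell)$ be the set of points which are \textit{not} incident to $\ell$. Put
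\[
A_\ell = J^q_{i(S(\ell))}, \qquad A = J^q_{i(\sP)}, \qquad B_j = J^{pq}_{w_j}, \qquad W = \cO^{\sL},
\]
and define
\[
C^{-1} = \Delta \otimes W, \qquad C^0 = \bigoplus_{\ell \in \sL} A_\ell \oplus A^{\oplus 3} \oplus D, \qquad C^1 = \bigoplus_{j \in \sP} B_j.
\]
Here $D = \St_Q \otimes \St_Q^* \otimes (C^{-1} \oplus C^1)$, where $Q > d$ is so large that Lemma~\ref{lem:small} applies to $C^{-1}$, $C^1$ and $N$. All weights are even, because $d$ is even.

We first check admissibility. Let $T$ be one of $A_\ell$, $A$, $B_j$ or $D$. By Lemma~\ref{lem:tilting}(2), the modules $T$ and $T^* \otimes \Delta$ are tilting. The module $\Delta^* = \nabla(d)$ has a good filtration, and so does $\Delta^* \otimes \Delta$, by Lemma~\ref{lem:tilting}(1). Hence every $(C^a)^* \otimes C^b$ has a good filtration, and $C$ is admissible.

Next we write out the equation $\beta\alpha = 0$. The generators $\varphi_i$ identify each of
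\[
\Hom_G(C^{-1}, A_\ell), \qquad \Hom_G(C^{-1}, A), \qquad \Hom_G(C^{-1}, B_j)
\]
with $W^*$. So $\alpha$ consists of vectors $a_\ell \in W^*$ for $\ell \in \sL$, vectors $a'_0, a'_1, a'_2 \in W^*$, and a map $\alpha_D\colon C^{-1} \to D$. Likewise $\beta$ consists of maps
\[
\beta_{j\ell}\colon A_\ell \to B_j, \qquad \beta'_{js}\colon A \to B_j \quad (s = 0, 1, 2), \qquad \beta_D\colon D \to C^1.
\]
Let $n_{j\ell} = N$ if $j$ is incident to $\ell$, and $n_{j\ell} = 0$ otherwise. By Lemmas~\ref{lem:composition} and \ref{lem:digits},
\[
c(\beta_{j\ell}) = p^{n_{j\ell}} t_{j\ell}, \qquad c(\beta'_{js}) = \pi_j^s,
\]
where $t_{j\ell}$ and $\pi_j^s$ are surjective linear forms on the respective $\Hom$ modules. Extend each of them to a system of linear coordinates. By Lemma~\ref{lem:small}, the $j$th component of $\beta_D\alpha_D$ is $p^N g_j$, where $g_j$ is a $W^*$-valued bilinear function of $(\alpha_D, \beta_D)$. Thus $\beta\alpha = 0$ is the system
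\begin{equation}\label{eq:monad}
\sum_{\ell} p^{n_{j\ell}} t_{j\ell}\, a_\ell + \sum_{s=0}^2 \pi_j^s\, a'_s + p^N g_j = 0 \qquad (j \in \sP).
\end{equation}

Let $\Omega \subset \Hom_G(C^{-1}, D) \times \Hom_G(D, C^1)$ be the open subscheme where $\alpha_D$ is injective on fibers and $\beta_D$ is surjective. The coevaluation and evaluation maps of $\St_Q$ give an $\cO$-point of $\Omega$. Let $Z$ be the scheme of solutions of (\ref{eq:monad}) for which $(\alpha_D, \beta_D) \in \Omega$ and $(a_\ell)_{\ell \in \sL}$ is a basis of $W^*$. Then $Z$ is open in $\Mon(C)$.

On $Z$, write $a'_s = \sum_\ell \lambda_\ell^s a_\ell$ and $g_j = \sum_\ell g_{j\ell} a_\ell$. The $\lambda_\ell^s$ can replace the $a'_s$ as coordinates, and the $g_{j\ell}$ are functions on $\GL(W) \times \Omega$. With $\lambda_\ell = (\lambda_\ell^s)_s$ and $\pi_j = (\pi_j^s)_s$, the coefficient of $a_\ell$ in (\ref{eq:monad}) is
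\[
p^{n_{j\ell}} t_{j\ell} + \lambda_\ell \pi_j + p^N g_{j\ell} = 0.
\]
If $j$ is not incident to $\ell$, this equation just determines $t_{j\ell}$. If $j$ is incident to $\ell$, it reads $\lambda_\ell\pi_j = p^N y_{j\ell}$ in the coordinate $y_{j\ell} = -t_{j\ell} - g_{j\ell}$. Therefore
\[
Z \cong I_N(\Gamma) \times \GL(W) \times \Omega \times \bA^r,
\]
where $\bA^r$ accounts for the unused coordinates of the $\beta_{j\ell}$ and $\beta'_{js}$. The last three factors are smooth and have $\cO$-points, so $I_N(\Gamma) \preceq \Mon(C)$.
\end{proof}

\section{Results for a general group}

We return to a split reductive $G$ which is not a torus. We prove the results of the introduction, and then give examples on both sides of the criterion in Theorem~\ref{thm:intro-flat}.

\subsection{The classification}

We begin with the obstruction.

\begin{prop}\label{prop:necessary}
Every point of $\sH(G)$ has an affine open neighborhood $U$ such that $U_K$ is smooth and $\Omega^1_{U_K/K}$ is stably free.
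\end{prop}

\begin{proof}
Let $M$ be the universal representation. Choose $U$ so that the weight spaces $M_\mu$, for a split maximal torus, are free. Since $G_K$ has no higher cohomology, $U_K$ is smooth, and its tangent bundle is $\End(M)/\End_G(M)$.

Over $U_K$, we have $M = \bigoplus_\nu L_\nu \otimes V_\nu$, where $L_\nu$ is the irreducible representation of highest weight $\nu$ and $V_\nu$ is a vector bundle. For dominant $\mu$, this gives
\[
[M_\mu] = [V_\mu] + \sum_{\nu > \mu} \dim (L_\nu)_\mu \cdot [V_\nu] \qquad \text{in } K_0(U_K).
\]
By descending induction, each $[V_\mu]$ is an integer multiple of the class of the trivial line bundle. The same is then true of the class
\[
[\End(M)] - \sum_\nu [V_\nu \otimes V_\nu^*]
\]
of the tangent bundle. As $U_K$ is affine, the tangent bundle and its dual are stably free.
\end{proof}

\begin{theorem}\label{thm:precise}
Let $X$ be an affine $\cO$-scheme of finite type.
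\begin{enumerate}
\item If $X$ is defined in an affine space by equations whose differentials are linearly independent at every point of $X_K$, then $X \preceq \sH(G)$.
\item If $X$ is flat, $X_K$ is smooth, and $\Omega^1_{X_K/K}$ is stably free, then $X \preceq \sH(G)^{\fl}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every $f$ and $N$, we apply Proposition~\ref{prop:staudt}, Theorem~\ref{thm:incidence}, Proposition~\ref{prop:levi} and Proposition~\ref{prop:monad} in turn to obtain
\[
T_N(f) \preceq I_N(\Gamma) \preceq \Mon(C) \preceq \Mon(C') \preceq \sH(G).
\]
It follows that $T_N(f)^{\fl} \preceq \sH(G)^{\fl}$ as well. Now (1) follows from Lemma~\ref{lem:tube}, and (2) follows from Lemma~\ref{lem:flat-tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-flat}]
By Proposition~\ref{prop:necessary}, every singularity of $\sH(G)^{\fl}$ is gsp. By Lemma~\ref{lem:gsp}, so is every equivalent singularity. For the converse, apply Theorem~\ref{thm:precise}(2) to an affine \'etale neighborhood of $x$ as in the definition of gsp.
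\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-full}]
We can assume that $X$ is affine. In case (1) the generic fiber is empty, so Theorem~\ref{thm:precise}(1) applies to any system of equations for $X$.

In case (2), the condition is necessary by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:gsp}. Conversely, suppose that $X_K$ is smooth. Embed $X$ in $\bA^e$, and choose a principal open neighborhood $\{g \neq 0\}$ of $x$ on which $X$ is defined by a regular sequence of polynomials. Adjoining a variable $t$ and the equation $tg = 1$, we present a neighborhood of $x$ as a complete intersection in $\bA^{e+1}$. Its generic fiber is smooth, so the differentials of the equations are independent there. Thus Theorem~\ref{thm:precise}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lifting}]
Let $X$ be $\Spec \bZ/p^N$, or the spectrum of the ring of integers of $E$. In the second case, $X$ is defined in $\bA^1$ by an Eisenstein polynomial. In both cases, Theorem~\ref{thm:precise}(1) gives smooth maps $X \leftarrow Z \to \sH(G)$ and a point $z \in Z(k)$ over the closed point $x$ of $X$. Let $\rho$ be the image of $z$. By smoothness and Hensel's lemma, $\rho$ lifts to $R$ if and only if $z$ does, and this holds if and only if $x$ does.
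\end{proof}

\begin{remark}
Theorems~\ref{thm:intro-flat} and \ref{thm:intro-full} hold for non-split reductive $\cO$-group schemes too, since such a group is split by a finite \'etale extension of $\cO$. Moreover, if $P \subset G$ is a parabolic subgroup, then the restriction map $\uHom_{\cO\text{-gp}}(G, \GL_n) \to \uHom_{\cO\text{-gp}}(P, \GL_n)$ is an open embedding by \cite[5.10]{Cotner}. So Theorem~\ref{thm:precise} also holds with $P$ in place of $G$, for instance for a Borel subgroup.
\end{remark}

\subsection{Further examples}

\begin{example}\label{ex:non-cm}
If $A$ is a finite flat $\cO$-algebra with reduced generic fiber, then $\Omega^1_{A[1/p]/K} = 0$. So every singularity of $\Spec A$ occurs on $\sH(G)^{\fl}$. This includes non-normal and non-Gorenstein rings, such as $\cO + p\,\cO^3 \subset \cO^3$.

Next, glue two copies of $\bA^1_{\cO}$ at the origins of their special fibers. The result is flat, and its generic fiber is a disjoint union of two affine lines. It has dimension $2$, and its punctured spectrum at the glued point is disconnected. Hence the closure of a single orbit of $\sH(G)_K$ can fail to be Cohen--Macaulay or unibranch.
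\end{example}

\begin{example}\label{ex:cubic}
Let $X \subset \bA^4_{\cO}$ be defined by the $2 \times 2$ minors of
\[
\begin{pmatrix} x_0 & x_1 & x_2 \\ x_1 + p & x_2 & x_3 \end{pmatrix},
\]
and let $x$ be the origin of $X_k$. The special fiber is the cone over a twisted cubic, which is normal but not Gorenstein. On $X_K$ the matrix has rank exactly $1$, and its left kernel exhibits $X_K$ as an $\bA^1$-bundle over $\mathbf P^1$. Thus $X_K$ is smooth. The scheme $X$ is determinantal of the expected codimension, so it is Cohen--Macaulay, and it follows that it is $\cO$-flat.

We claim that $(X, x)$ is not gsp. Let $R$ be its strict henselization. Since $R/p$ is a normal local ring, $R$ is normal and $p$ is a prime element. So the map of class groups $\mathrm{Cl}(R) \to \mathrm{Cl}(R[1/p])$ is injective. If $(X, x)$ were gsp, then the canonical module of $R$ would be free after inverting $p$, and hence free. But then $R$ and $R/p$ would be Gorenstein.

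Therefore $(X, x)$ occurs on neither $\sH(G)$ nor $\sH(G)^{\fl}$, for any $G$. By contrast, its reduction modulo $p^N$ occurs on $\sH(G)$ for every $N$ and every $G$.
\end{example}

Every tube is a complete intersection near the points where it is flat, so our construction cannot remove the torsion in Theorem~\ref{thm:intro-flat} when $X$ is not lci. This leaves the following problem open.

\begin{question}\label{q:flat}
Which flat gsp singularities occur on $\sH(G)$ itself? Does the answer depend on $G$?
\end{question}

\end{document}
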